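# Exact density correlations after a trap release at arbitrary coupling and temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time density correlations of a one-dimensional Bose gas released from a thermal state in a general trap, for every repulsive coupling and every temperature. We prove that, on the scale of the interparticle distance, the expanded gas becomes a determinantal point process. Its kernel is the Fourier transform of the Yang–Yang occupation with respect to a dressed position coordinate. Neither hydrodynamics nor the local density approximation is assumed. At low temperature the dressing cancels from the coarse-grained correlation. Each Fermi edge contributes $-1/(4\pi^2x^2)$, cut off at the length $Ft/\pi T$, where $F$ is the bare trapping force at that edge. The temperature-independent law recently predicted for the Tonks–Girardeau gas therefore extends to all couplings when $T$ is negligible compared with the Fermi energy. At any fixed ratio of the two, the limit retains the temperature.

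## 1. Introduction

Free expansion is one of the most direct probes of an integrable quantum gas. When a Lieb–Liniger gas [1] is released along its axis, the atoms separate according to their conserved rapidities. The asymptotic wave function then has a fermionic structure [2], and the density profile converges to the rapidity distribution [3], as observed in experiments [4]. Yang–Yang thermodynamics [5] and generalized hydrodynamics (GHD) [6] predict this profile at any coupling.

Correlations in the expanded cloud are less well understood. For free fermions, and hence in the Tonks–Girardeau (TG) limit, determinantal methods apply [7]; see [8] for recent work on expansions. Quantum GHD [9] describes long-wavelength fluctuations around zero-entropy states, and Li, Ruggiero and Scopa [10] extended it to thermal states of the TG gas. They found that after a release the bulk correlation approaches $-1/[2\pi^2(x-x')^2]$ whatever the initial temperature. A related enhancement had been found for a melting domain wall [11]. The analysis of Ref. [10] is an effective field theory around the zero-temperature Fermi contour, and it leaves open the effect of quasiparticle dressing at finite coupling.

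Here we solve the long-time problem starting from the Schrödinger equation. Theorem 1 gives the full local law of the atoms at any coupling and temperature, with errors measured on average over the expansion velocity. Theorem 2 extracts the low-temperature correlation and shows that the dressing drops out of both its amplitude and its thermal length. Together they prove the temperature independence of Ref. [10] at every coupling and identify where it stops.

Several ideas come from earlier work. The dressed coordinate is the change of metric of Doyon, Spohn and Yoshimura [12]. The relation between true and free positions is the semiclassical Bethe map of Doyon and Hübner [13], for which we prove a quantum error bound. Coherent-state measures for thermal Fermi gases appear in Ref. [14], and the use of relative entropy to control local statistics follows Yau [15].

Section 2 defines the problem and the limiting kernel. Section 3 maps the interacting thermal state to free fermions and shows that it is Gaussian up to subextensive relative entropy. Section 4 derives the correlations, Section 5 analyses the thermal crossover, and Section 6 concludes. Supporting estimates are in the appendices.

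## 2. Model, release protocol, and observables

With $\hbar=m=k_B=1$, the free-space and trapped Hamiltonians are

$$
H=-\frac12\sum_j\partial_{x_j}^2+g\sum_{j<k}\delta(x_j-x_k),\qquad H_L=H+\sum_jV(x_j/L),\tag{1}
$$

with $0<g\le\infty$. The trap $V\ge0$ is continuous and satisfies $V(x)\ge ax^2-a'$ for some $a>0$. It may have several wells. The initial state is

$$
\varrho_L\propto e^{-(H_L-\mu N)/T_L},\qquad 0<T_L\to T\in[0,\infty)\quad\text{as }L\to\infty.\tag{2}
$$

We keep $g,\mu,V$ fixed, so $N$ is of order $L$ and the Fermi energy is of order one. The case $T=0$ includes ground states and the regime $T_L\propto1/L$ on which Ref. [10] focuses. Constants $C$ never depend on $L$, $N$ or $t$.

For $t>0$ the gas evolves with $H$, and the interparticle distance becomes of order $\tau=t/L$. We study

$$
C_t(x,x')=\langle\delta\hat\rho(x)\,\delta\hat\rho(x')\rangle_t,\qquad x\ne x'.
$$

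More generally, we study the law $\Pi_v^{L,t}$ of the points $u_j=(x_j-vt)/\tau$ seen along the ray of velocity $v$.

The answer involves the usual thermodynamic Bethe ansatz quantities. Put

$$
\varphi(\lambda)=\frac{2g}{g^2+\lambda^2},\qquad(\varphi\star f)(\lambda)=\int\frac{d\lambda'}{2\pi}\,\varphi(\lambda-\lambda')f(\lambda'),\qquad f_T(e)=T\log(1+e^{-e/T}),
$$

with $\varphi=0$ for $g=\infty$ and $f_0(e)=\max(-e,0)$. At each rescaled position $x$, define

$$
\epsilon=\frac{\lambda^2}2+V(x)-\mu-\varphi\star f_T(\epsilon),\qquad n=\frac1{1+e^{\epsilon/T}},\qquad 1^{\rm dr}=1+\varphi\star(n\,1^{\rm dr}).\tag{3}
$$

At $T=0$, $n$ is the indicator of $\epsilon<0$. Appendix A collects the properties of these equations. The dressed coordinate is

$$
X(x,\lambda)=x+\frac12\int dx'\,\mathrm{sgn}(x-x')\,[1^{\rm dr}(x',\lambda)-1],\qquad\partial_xX=1^{\rm dr}\ge1.\tag{4}
$$

Define $n_\infty$ by $n_\infty(X(x,\lambda),\lambda)=n(x,\lambda)$, and set

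$$
K_v(u)=\int\frac{dX}{2\pi}\,n_\infty(X,v)\,e^{-iuX}=\int\frac{dx}{2\pi}\,1^{\rm dr}(x,v)\,n(x,v)\,e^{-iuX(x,v)}.\tag{5}
$$

Since $0\le n_\infty\le1$, there is a stationary determinantal point process $\Pi_v$ with correlation functions $\det[K_v(u_i-u_j)]$ [16]. Its density $K_v(0)$ is the rapidity distribution. For $g=\infty$ one has $X=x$, and (5) is the semiclassical free-fermion kernel in momentum space.

## 3. Free-fermion description of the interacting thermal state

### 3.1 Bethe transform

We represent an $N$-boson wave function by its normalized restriction $\psi$ to the sector $\mathcal C=\{x_1<\dots<x_N\}$, extended by zero. Let $p=-i\nabla$, let $\mathcal A$ be the antisymmetrizing projector, and put

$$
\Theta(\lambda)=\sum_{j<k}\arctan\frac{\lambda_k-\lambda_j}{g},\qquad\partial_j\Theta=\frac12\sum_k\mathrm{sgn}(j-k)\,\varphi(\lambda_j-\lambda_k).
$$

Orthogonality and completeness of the Bethe states on the line [17] state that

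$$
U=\sqrt{N!}\,\mathcal A\,e^{-i\Theta(p)}\tag{6}
$$

is unitary from $L^2(\mathcal C)$ onto the antisymmetric functions, with

$$
UHU^\dagger=\tfrac12|p|^2,\qquad U^\dagger=\sqrt{N!}\,1_{\mathcal C}\,e^{i\Theta(p)}.
$$

Thus $\hat\varrho_L=U\varrho_LU^\dagger$ is a state of freely evolving fermions whose momenta are the rapidities. We call their positions $y_j$. The state $\hat\varrho_L$ is not known explicitly, because the trap breaks integrability.

### 3.2 Phase-space sampling

For $z=(y,\lambda)$, consider the coherent states

$$
\phi_z(y')=(\pi L)^{-1/4}e^{i\lambda y'-(y'-y)^2/2L}
$$

and the isometry $(Wf)(z)=(2\pi)^{-1/2}\langle\phi_z,f\rangle$. A *Husimi sample* of a fermionic wave function $\Phi$ is a point $(y,\lambda)\in\mathbb R^{2N}$ with density $|W^{\otimes N}\Phi|^2$, and similarly for mixed states. Its law is the Wigner function smoothed by independent Gaussians of variance $L/2$ in each $y_j$ and $1/(2L)$ in each $\lambda_j$.

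The next lemma makes the classical relation $y=x+\nabla\Theta(\lambda)$ quantitative. Norms are Euclidean, and $\Lambda=L+N^2/L$.

**Lemma 1.** *Let $\omega$ be any $N$-boson state and $L\ge2$. Let $x\in\mathcal C$ sample its positions, and let $(y,\lambda)$ be a Husimi sample of $U\omega U^\dagger$.*

*(a) $\mathbb E|y|^2\le C\,(\mathbb E|x|^2+\mathbb E|\lambda|^2+N^3+\Lambda^2)$.*

*(b) If $N\le C_0L$ and $s\ge L$, the two samples can be coupled so that, after relabelling the pairs $(y_j,\lambda_j)$,*

$$
|y-x-\nabla\Theta(\lambda)|\le CL\log s,
$$

*except with probability at most $(\mathbb E|x|^2+\mathbb E|\lambda|^2)/s^2+3e^{-L}$.*

*Proof.* Write $D=y-x-\nabla\Theta(\lambda)$ and $Q(q)=\Theta(\lambda+q)-\Theta(\lambda)-q\cdot\nabla\Theta(\lambda)$. The integral kernel of $W^{\otimes N}e^{-i\Theta(p)}$ has modulus

$$
|k(z,x)|=(2\pi)^{-N}(L/\pi)^{N/4}\left|\int d^Nq\;e^{-Lq^2/2-iq\cdot D+iQ(q)}\right|.
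$$

Let $\eta=\min(g,1)/4$. In the tube $|\mathrm{Im}\,q_j|\le\eta$, the function $\Theta$ is analytic and its Hessian has norm at most $CN$. Shift the contour by $q\to q-i\eta D/|D|$. Since $Q$ is real for real arguments, on the new contour

$$
|\mathrm{Im}\,Q|\le CN(|q|+\eta)\le L|q|^2/4+C\Lambda.
$$

Gaussian integration gives

$$
|k(z,x)|\le e^{C\Lambda-\eta|D|}.\tag{7}
$$

Let $B\subset\{|\lambda|\le s\}$ be a permutation-invariant set of samples, and let $A\subset\mathcal C\cap\{|x|\le s\}$. Suppose that $|D|\ge\Delta$ on $A\times B$. The antisymmetrizer commutes with $1_BW^{\otimes N}$. Bounding the operator norm by the Hilbert–Schmidt norm, we obtain

$$
\|1_BW^{\otimes N}U1_A\|\le\sqrt{N!}\,\|1_Bk1_A\|_{\rm HS}\le\varepsilon:=e^{C\Lambda+CN\log(Ns)-\eta\Delta/2}.
$$

Here the $x$ and $\lambda$ integrals each contribute at most $(2s)^N$, and we used $\int e^{-\eta|D|}d^ND\le(2\sqrt N/\eta)^N$. Inserting $1=1_A+1_{A^c}$ yields

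$$
\mathbb P(z\in B)^{1/2}\le\mathbb P(x\notin A)^{1/2}+\varepsilon.\tag{8}
$$

For (a), take $s\ge C(\Lambda+N^{3/2})$, so that $|\nabla\Theta|\le s$. Choose $B=\{|y|>3s,\ |\lambda|\le s\}$, $A=\{|x|\le s\}$ and $\Delta=s$. Then $\varepsilon\le e^{-\eta s/4}$, and

$$
\mathbb P(|y|>3s)\le\mathbb P(|\lambda|>s)+2\,\mathbb P(|x|>s)+2e^{-\eta s/2}.
$$

Integration against $s\,ds$ proves (a).

For (b), take $\Delta=CL\log s$ with $C$ large enough that $\varepsilon\le e^{-L}$. Call $x$ and $z$ related if $|D|\le\Delta$ after some relabelling. This relation is closed. For any set $B_0$, apply (8) with $B$ the symmetrization of $B_0$ restricted to $|\lambda|\le s$. This gives

$$
\mathbb P(z\in B_0)\le\mathbb P(x\text{ is related to a point of }B_0)+\mathbb P(|x|>s)+\mathbb P(|\lambda|>s)+3\varepsilon.
$$

By Strassen's theorem [18], such an inequality for all $B_0$ implies a coupling in which the relation fails with probability at most the sum of the last three terms. Markov's inequality finishes the proof. ∎

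For $s$ polynomial in $L$, the error per particle is $O(\sqrt L\log L)$, far below the size of the cloud. The sum over $N!$ permutations costs only the logarithm.

### 3.3 Occupation function and entropy

Let $S$ denote the von Neumann entropy. Appendix B proves

$$
\langle H_L+N\rangle+S(\varrho_L)\le CL,\qquad\mathbb P(N>CL+k)\le e^{-k/C},\tag{9}
$$

$$
\limsup_{L\to\infty}\frac{\langle H_L-\mu N\rangle-T_LS(\varrho_L)}L\le\Omega_*:=-\iint\frac{dx\,d\lambda}{2\pi}\,f_T(\epsilon).\tag{10}
$$

It also shows that, for a partition of the line into intervals $I$ of length $b$,

$$
H\ge\tfrac12e(b)\sum_I(N_I-1)_+,\qquad e(b)\to\infty\ \text{ as }b\to0.\tag{11}
$$

Equation (9) gives $\mathbb E|x|^2\le CL^3$ and $\mathbb E|\lambda|^2\le CL$. Lemma 1(a), applied in each particle-number sector, then gives

$$
\mathrm{Tr}\,\hat\varrho_L\sum_jy_j^2\le\mathbb E|y|^2\le CL^3.\tag{12}
$$

From a Husimi sample of $\hat\varrho_L$, form the random measure $\nu_L=L^{-1}\sum_j\delta_{(y_j/L,\lambda_j)}$. Let $\mathcal H$ be the set of functions $h=|y|+|\lambda|+h_0$, with $h_0$ continuous and compactly supported. Define

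$$
\mathcal S_h[\nu]=\int h\,d\nu+\iint\frac{dy\,d\lambda}{2\pi}\log(1+e^{-h}),\qquad\mathcal S[\nu]=\inf_{h\in\mathcal H}\mathcal S_h[\nu].
$$

For a finite measure with finite first moments, Legendre duality gives $\mathcal S[\nu]=-\infty$ unless $\nu=\tilde n\,dy\,d\lambda/2\pi$ with $0\le\tilde n\le1$. In that case

$$
\mathcal S[\nu]=\iint\frac{dy\,d\lambda}{2\pi}\,s_2(\tilde n),\qquad\mathcal S_h[\nu]-\mathcal S[\nu]=\iint\frac{dy\,d\lambda}{2\pi}\,\mathrm{kl}(\tilde n,n_h).\tag{13}
$$

Here $s_2$ is the binary entropy, $\mathrm{kl}$ is the Bernoulli relative entropy, and $n_h=(1+e^h)^{-1}$. A countable dense family of functions $h$ suffices in the infimum.

For a function $a$, write $\mathrm{Op}(a)=W^\dagger a(y/L,\lambda)W$, whose trace is $(L/2\pi)\iint a$. We shall use the operator Jensen inequality $\log(W^\dagger aW)\ge W^\dagger(\log a)W$, valid for any isometry $W$.

**Proposition 2.** *Let $\nu_\infty=n_\infty\,dy\,d\lambda/2\pi$. Then $S(\varrho_L)/L\to\mathcal S[\nu_\infty]$, and $\mathbb E\,\mathcal S_h[\nu_L]\to\mathcal S_h[\nu_\infty]$ for every $h\in\mathcal H$.*

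*Proof.* Couple the samples by Lemma 1(b) with $s=L^2$, and put

$$
m_L=L^{-1}\sum_j\delta_{(x_j/L,\,y_j/L,\,\lambda_j)}.
$$

By (9) and (12), its second moments have bounded expectation, and its mass and first moments are uniformly integrable. Pass to a subsequence along which $S(\varrho_L)/L\to\bar s$ and $m_L$ converges in law. By Skorokhod representation we may assume $m_L\to m$ almost surely. Let $\rho$ and $\nu$ be the $(x,\lambda)$ and $(y,\lambda)$ marginals of $m$.

*Step 1: change of coordinates.* Put $Y_b=\liminf L^{-1}\sum_I(N_I-1)_+$. By (9), (11) and Fatou's lemma, $\mathbb EY_b\le C/e(b)$. Every finite union $O$ of open intervals, and hence every open set, satisfies

$$
m(x\in O)\le|O|/b+Y_b.
$$

The singular part of the $x$ marginal therefore has mass at most $Y_b$ for every $b$, and vanishes almost surely.

In particular that marginal has no atoms. Since $|D|^2/L^3\to0$ in probability, the relation of Lemma 1 passes to the limit:

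$$
y=X_\rho(x,\lambda):=x+\frac12\int\mathrm{sgn}(x-x')\,\varphi(\lambda-\lambda')\,d\rho(x',\lambda')\qquad m\text{-a.e.}
$$

The map $(x,\lambda)\mapsto(X_\rho,\lambda)$ is a homeomorphism of the plane. It sends $\rho$ to $\nu$, and it sends $J\,dx\,d\lambda$ to Lebesgue measure, where

$$
J=\partial_xX_\rho=1+2\pi\,\varphi\star\rho.
$$

*Step 2: entropy bound.* Take $h_1,\dots,h_k\in\mathcal H$ and set $A_i=\mathrm{Op}(e^{-h_i})$. The operator

$$
\Sigma=\frac1k\sum_i\frac{\bigoplus_NA_i^{\otimes N}}{\det(1+A_i)}
$$

is a density matrix on fermionic Fock space. It is the compression by $\bigoplus_NW^{\otimes N}$ of the function $k^{-1}\sum_ie^{-L\int h_id\nu_L}/\det(1+A_i)$. Positivity of relative entropy and Jensen's inequality give

$$
S(\varrho_L)\le-\mathrm{Tr}\,\hat\varrho_L\log\Sigma\le\log k+\mathbb E\min_i\Big[L\!\int h_i\,d\nu_L+\log\det(1+A_i)\Big].
$$

By concavity of the logarithm,

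$$
\log\det(1+A_i)\le\int\frac{dz}{2\pi}\log\big(1+\langle\phi_z,A_i\phi_z\rangle\big)=\frac L{2\pi}\iint\log(1+e^{-h_i})+o(L).
$$

The last step holds because $\langle\phi_z,A_i\phi_z\rangle$ is $e^{-h_i}$ smoothed over a rescaled width $L^{-1/2}$. Letting $L\to\infty$ and then $k\to\infty$, we find

$$
0\le\bar s\le\mathbb E\,\mathcal S[\nu].\tag{14}
$$

Hence $\mathcal S[\nu]>-\infty$ almost surely. By Step 1, $\rho=n'J/2\pi$ with $0\le n'\le1$, and $\mathcal S[\nu]=\iint J\,s_2(n')\,dx\,d\lambda/2\pi$.

*Step 3: minimization.* Since $\langle H\rangle=\frac12\mathbb E|\lambda|^2-\langle N\rangle/4L$, Fatou's lemma and (10) give

$$
\Omega_*\ge\mathbb E\int\Big(\frac{\lambda^2}2+V-\mu\Big)d\rho-T\bar s.
$$

Substitute $\lambda^2/2+V-\mu=\epsilon+\varphi\star f_T(\epsilon)$, and use $\varphi\star\rho=(J-1)/2\pi$. The inequality becomes

$$
0\ge\mathbb E\iint\frac{dx\,d\lambda}{2\pi}\,J\,\big[\epsilon n'+f_T(\epsilon)-Ts_2(n')\big]+T\big(\mathbb E\,\mathcal S[\nu]-\bar s\big).\tag{15}
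$$

The square bracket is nonnegative. It vanishes only for $n'=n$, apart from the null set $\epsilon=0$ when $T=0$. The last term is nonnegative by (14). Both terms therefore vanish.

It follows that $J=1+\varphi\star(nJ)$. For almost every $x$ the function $J$ is bounded in $\lambda$, so $J=1^{\rm dr}$ by Appendix A. Thus $X_\rho=X$ and $\nu=\nu_\infty$.

For $T>0$, (15) also gives $\bar s=\mathcal S[\nu_\infty]$. For $T=0$, both quantities vanish by (14). The limits do not depend on the subsequence, and uniform integrability gives the convergence of $\mathbb E\,\mathcal S_h[\nu_L]$. ∎

### 3.4 Gaussian approximation

Let $\sigma_h$ be the number-conserving Gaussian fermionic state with one-body density matrix $\gamma_h=\mathrm{Op}(n_h)$. Let $\gamma$ be the one-body density matrix of $\hat\varrho_L$. Since $0\le\gamma\le1$, Jensen's inequality gives

$$
\begin{aligned}
-\mathrm{Tr}\,\hat\varrho_L\log\sigma_h&=-\mathrm{tr}\,\gamma\log\gamma_h-\mathrm{tr}\,(1-\gamma)\log(1-\gamma_h)\\
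&\le\mathrm{tr}\,\gamma\,\mathrm{Op}(h)+\mathrm{tr}\,\mathrm{Op}\big(\log(1+e^{-h})\big)=L\,\mathbb E\,\mathcal S_h[\nu_L].
\end{aligned}
$$

By Proposition 2, the relative entropy satisfies

$$
\limsup_{L\to\infty}\frac{S(\hat\varrho_L\|\sigma_h)}L\le\delta_h:=\mathcal S_h[\nu_\infty]-\mathcal S[\nu_\infty].\tag{16}
$$

By the definition of $\mathcal S$, we can make $\delta_h$ arbitrarily small. Moreover, $\delta_h\to0$ implies $\|n_h-n_\infty\|_{L^1}\to0$. This follows from (13), the bound $\mathrm{kl}(p,q)\ge(p-q)^2/[2(p+q)]$ and the Cauchy–Schwarz inequality.

## 4. Determinantal correlations after trap release

Fix $R,r>0$, and let $\|\cdot\|_r$ be the total variation norm for configurations restricted to $[-r,r]$. Define the error

$$
\mathcal E(L,t)=\int_{-R}^Rdv\left[\|\Pi_v^{L,t}-\Pi_v\|_r+\int_{-r}^r\!\int_{-r}^rdu\,du'\,\Big|\tau^2C_t(vt+\tau u,vt+\tau u')+|K_v(u-u')|^2\Big|\right].
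$$

**Theorem 1.** *Under the assumptions of Section 2:*

*(a) For every $0<g\le\infty$ and $T\ge0$,*

$$
\lim_{L\to\infty}\limsup_{t\to\infty}\mathcal E(L,t)=0.
$$

*In this sense,*

$$
C_t(vt+\tau u,\,vt+\tau u')\simeq-\frac{|K_v(u-u')|^2}{\tau^2}.\tag{17}
$$

*(b) For $g=\infty$, $\mathcal E(L,t)\to0$ in every joint limit $L\to\infty$, $t/L\to\infty$.*

*(c) For every $g$, the spacing statistics converge in every joint limit $L\to\infty$, $t/(L^{3/2}\log L)\to\infty$. Precisely, for compactly supported Lipschitz functions $w,G$ and ordered positions,*

$$
\frac1L\Big\langle\sum_{j\le N-k}w\Big(\frac{x_j}t\Big)\,G\Big(\frac{x_{j+1}-x_j}\tau,\dots,\frac{x_{j+k}-x_{j+k-1}}\tau\Big)\Big\rangle_t
$$

*converges to*

$$
\int dv\,w(v)\;\mathbb E_{\Pi_v}\sum_{u_j\in[0,1]}G(u_{j+1}-u_j,\dots,u_{j+k}-u_{j+k-1}).
$$

*Proof.* We first treat the free fermions in the state $\hat\varrho_L$. By the free propagator, their positions at time $t$, divided by $t$, have the law of the momenta $\xi_j$ after conjugating the state by $e^{i|y|^2/2t}$. We allow $t=\infty$, for which the $\xi_j$ are the rapidities. Steps 1–3 show that the analogue of $\mathcal E$ for these fermions vanishes whenever $t/L\to\infty$.

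*Step 1: the Gaussian state.* Under $\sigma_h$, the points $\xi_j$ are determinantal. In the variable $u=L(\xi-v)$, their kernel is

$$
\int\frac{dX}{2\pi}\,e^{-i(u-u')X}\,n_h^L\Big(X,\;v+\frac{u+u'}{2L}-\frac{LX}t\Big),
$$

where $n_h^L$ is $n_h$ smoothed over a width of order $L^{-1/2}$. This converges locally uniformly to the kernel $K_v^h$ obtained from (5) by replacing $n_\infty$ with $n_h$. Also,

$$
\int dv\,\sup_u|K_v^h(u)-K_v(u)|\le\frac{\|n_h-n_\infty\|_{L^1}}{2\pi}.
$$

Uniform convergence of kernels on $[-r,r]$ implies convergence of the determinantal laws in total variation. Indeed, the configuration probabilities are inclusion–exclusion series in the correlation functions, and Hadamard's inequality dominates these series. The local laws under $\sigma_h$ therefore converge to $\Pi_v$, on average over $|v|\le R$, when $L\to\infty$ and then $\delta_h\to0$.

*Step 2: transfer to the true state.* Let $G_v$ be any measurable family of functions of the configuration in $[-r,r]$, with $|G_v|\le1$. It may depend on $L$. Put

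$$
\Xi=L\int_{-R}^Rdv\;G_v\big(\{L(\xi_j-v)\}\big).
$$

Adding one point changes $\Xi$ by at most $4r$.

We use the following theorem of Pemantle and Peres [19, Theorem 3.5]. If a functional $f$ of a Hermitian determinantal process changes by at most one when a point is added, then

$$
\mathbb P(|f-\mathbb Ef|\ge a)\le5\exp\Big[-\frac{a^2}{16(a+2\,\mathbb EN)}\Big].
$$

Consequently the event $E=\{|\Xi-\mathbb E_{\sigma_h}\Xi|>\varepsilon L\}$ has probability at most $5e^{-\alpha L}$ under $\sigma_h$. Here $\alpha=\alpha(\varepsilon,r)>0$ is uniform over $G_v$ and over $h$ with $\delta_h\le1$.

Relative entropy is invariant under unitaries and does not increase under measurement. Hence

$$
\mathbb P_{\hat\varrho_L}(E)\,\log\frac1{\mathbb P_{\sigma_h}(E)}\le S(\hat\varrho_L\|\sigma_h)+\log2.
$$

Using (16) and $|\Xi|\le2RL$, we obtain

$$
\limsup_{L\to\infty}\sup_G\frac{|\mathbb E_{\hat\varrho_L}\Xi-\mathbb E_{\sigma_h}\Xi|}L\le\varepsilon+\frac{4R\,\delta_h}\alpha.
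$$

The supremum is the integral over $v$ of the total variation norm between the two local laws. Let $\delta_h\to0$ and then $\varepsilon\to0$. Together with Step 1, this controls the first term of $\mathcal E$.

*Step 3: correlation functions.* Partition momentum space into intervals of length $b=2r/L$, and apply Neumann bracketing to $y^2=-\partial_\xi^2$. An interval containing $k\ge1$ fermions contributes at least

$$
\sum_{j=0}^{k-1}(\pi j/b)^2\ge(k-1)^3/b^2.
$$

The bound (12) is unchanged by the conjugation with $e^{i|y|^2/2t}$. Averaging over translations of the partition gives

$$
\int dv\,\big\langle(N_v-1)_+^3\big\rangle\le C,\tag{18}
$$

where $N_v$ counts the points with $|L(\xi_j-v)|\le r$.

Thus $N_v^2$ and $\langle N_v\rangle^2$ are uniformly integrable over $|v|\le R$. Convergence in total variation then implies $L^1$ convergence of the pair correlation and of the product of the mean densities. Their difference converges to $-|K_v(u-u')|^2$, which controls the second term of $\mathcal E$.

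*Step 4: return to the bosons.* For $g=\infty$, $U$ is Girardeau's map and preserves the position distribution at all times. This proves (b).

For general $g$, Eq. (6) gives

$$
\psi_t=\sqrt{N!}\,1_{\mathcal C}\,e^{-it|p|^2/2}\,e^{i\Theta(p)}U\psi.
$$

Write $\mathcal F$ for the Fourier transform. Since $\mathcal C$ is a cone, the density of $x/t$ is

$$
N!\,1_{\mathcal C}\,\big|\mathcal F\big[e^{i|x|^2/2t}e^{i\Theta(p)}U\psi\big]\big|^2.
$$

As $t\to\infty$, this converges in $L^1$ to $N!\,1_{\mathcal C}|\mathcal FU\psi|^2$, the law of the ordered rapidities. This is the asymptotic form of Ref. [2]. At fixed $L$ we have $\langle N^2\rangle<\infty$, so the one- and two-point functions also converge in $L^1$. Steps 1–3 with $t=\infty$ now prove (a). Part (c) is proved in Appendix C. ∎

## 5. Thermal crossover and discussion

Assume now that $V$ is $C^1$ and monotone on each half-line outside a compact set. Differentiating (3) gives $\partial_x\epsilon=V'(x)\,1^{\rm dr}$. Comparison with (4) shows that, at every coupling and temperature,

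$$
\frac{\partial\epsilon}{\partial X}\Big|_\lambda=V'(x).\tag{19}
$$

The dressing of the force cancels the dressing of the coordinate.

Let $\epsilon_0$ be the solution of (3) at $T=0$. Fix $v$, and suppose that $\epsilon_0(\cdot,v)$ vanishes at the points $a_1<\dots<a_{2\kappa}$, with $F_i=|V'(a_i)|>0$. For $v=0$ these points are the edges of the cloud, $V(a_i)=\mu$, whatever the value of $g$.

**Theorem 2.** *(a) As $T\to0$, uniformly in $u\in\mathbb R$,*

$$
2\pi iu\,K_v(u)=\sum_{j=1}^{2\kappa}(-1)^{j+1}e^{-iuX_j}\,\frac{\pi Tu/F_j}{\sinh(\pi Tu/F_j)}+o(1).\tag{20}
$$

*The real numbers $X_j$ satisfy $X_{j+1}-X_j\ge a_{j+1}-a_j-o(1)$. At $T=0$ the formula is exact, with each fraction equal to one.*

*(b) For every fixed $T>0$, $u^2|K_v(u)|^2\to0$ as $|u|\to\infty$. Moreover,*

$$
K_v(0)-\int du\,|K_v(u)|^2=\int\frac{dX}{2\pi}\,n_\infty(1-n_\infty),\tag{21}
$$

*which is strictly positive for $T>0$ and zero for $T=0$.*

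*Proof.* At $T=0$, $n_\infty(\cdot,v)$ is the indicator of $\kappa$ intervals, and (20) follows by integration. For $T>0$, integration by parts and (19) give

$$
2\pi iu\,K_v(u)=\int dX\,e^{-iuX}\,\partial_Xn_\infty,\qquad\partial_Xn_\infty=-\frac{V'(x)}{4T\cosh^2(\epsilon/2T)}.
$$

The derivative is integrable, because $n_\infty$ is bounded and has monotone tails. The Riemann–Lebesgue lemma and Plancherel's identity prove (b).

For (a), recall from Appendix A that $\epsilon\to\epsilon_0$ uniformly. Outside small neighbourhoods of the $a_j$, the total variation of $n_\infty$ is therefore exponentially small in $1/T$. Inside each neighbourhood $\epsilon$ has one simple zero, whose dressed coordinate we call $X_j$. The bound $1^{\rm dr}\ge1$ gives the stated separation.

Put $X=X_j+T\zeta$. By (19), $\epsilon/T\to V'(a_j)\zeta$, and $|\epsilon|/T\ge F_j|\zeta|/2$ throughout the neighbourhood. Dominated convergence gives

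$$
T\,\partial_Xn_\infty\to(-1)^{j+1}\frac{F_j}{4\cosh^2(F_j\zeta/2)}\qquad\text{in }L^1(d\zeta).
$$

The Fourier transforms thus converge uniformly. The identity $\int d\zeta\,e^{-ik\zeta}/[4\cosh^2(\zeta/2)]=\pi k/\sinh\pi k$ yields (20). ∎

In the squared modulus of (20), the cross terms are Friedel oscillations. Averaging $u$ over a window of length $\ell$ with $1\ll\ell\ll1/T$ removes them, up to $O(1/\ell+T\ell)$. Inserting the result in (17) gives

$$
\overline{(x-x')^2\,C_t(x,x')}\simeq-\frac1{4\pi^2}\sum_{j=1}^{2\kappa}\left[\frac{(x-x')/\xi_j}{\sinh\big((x-x')/\xi_j\big)}\right]^2,\qquad\xi_j=\frac{(F_j/L)\,t}{\pi T}.\tag{22}
$$

Here $F_j/L$ is the physical trapping force. Three consequences follow.

First, the dressing affects the density and the oscillation wavelengths, but the amplitude in (22) contains no Luttinger parameter. The coupling enters (22) only through the locations $a_j$. In the centre of the cloud, at fixed $\mu$, it does not enter at all. This answers, for the long-time limit, the question on finite interactions raised in Ref. [10].

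Second, if $T_L\to0$ at any rate, the limit is exactly the ground-state limit. For $\kappa=1$ it is the sine process, whose smooth correlation is $-1/[2\pi^2(x-x')^2]$. This proves the prediction of Ref. [10] and extends it to every repulsive coupling. With $\kappa$ occupied intervals, for example after releasing separated clouds, the coefficient is multiplied by $\kappa$.

Third, temperature independence fails when $T$ is a fixed fraction of the Fermi energy. Although $\xi_j$ grows linearly in time, so does the mean spacing $\tau/K_v(0)$. Their ratio,

$$
\frac{F_j\,K_v(0)}{\pi T},
$$

is independent of $t$. The power law is visible between these two lengths, and waiting longer does not widen that range in units of the spacing. Equation (21) states this without a low-temperature expansion: for every $T>0$, the limiting correlation violates a sum rule that holds at $T=0$.

## 6. Conclusion

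We have obtained the local law of a released Lieb–Liniger gas for general traps, all repulsive couplings and all temperatures. It is determinantal with kernel (5). At low temperature, the cancellation (19) reduces the smooth correlation to the universal form (22), whose thermal length is set by the bare force.

The results have three limitations. Convergence is averaged over the velocity and comes without a rate. At finite $g$, the correlation function is obtained with $t\to\infty$ taken first, while spacing statistics are obtained for $t\gg L^{3/2}\log L$; the whole range $t\gg L$ is covered only for $g=\infty$. Finally, we have not treated the transient regime $t\sim L$ or quenches into a second trap.

## Appendix A. Properties of the Yang–Yang equations

These facts are standard [5,20]. We include the argument because we need uniformity down to $T=0$.

Let $g<\infty$, $T\le T_0$ and $m=\mu-V(x)\le\mu$. Writing $\epsilon=\lambda^2/2-m-\zeta$, Eq. (3) becomes

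$$
\zeta=\varphi\star f_T(\lambda^2/2-m-\zeta).
$$

Use $0\le f_T-f_0\le T_0\log2$ and $\int\varphi=2\pi$. For $0\le\zeta\le M$, the right side is at most

$$
M+|\mu|+T_0\log2-\frac{2M}\pi\arctan\frac g{\sqrt{2M}}.
$$

This is below $M$ for large $M$. On the set $0\le\zeta\le M$, all occupations are bounded by one integrable function $\bar n(\lambda)\le1$. The map is therefore a contraction in the supremum norm, with constant $q=\sup\varphi\star\bar n<1$.

It follows that $\epsilon$ is unique, Lipschitz in $(T,m)$, and bounded below by $\lambda^2/2+V-\mu-M$. This last bound gives all the integrability used above. The same contraction gives a unique bounded solution $1^{\rm dr}$, with $1\le1^{\rm dr}\le(1-q)^{-1}$.

The function $\epsilon_0$ is real analytic in $\lambda$ and tends to infinity, so it has finitely many zeros in $\lambda$. Dominated convergence in the difference quotients then gives $\partial_m\epsilon=-1^{\rm dr}$, including at $T=0$. At $T=0$ and $m=0$, the solution is $\epsilon_0=\lambda^2/2$. Hence $\epsilon_0(x,0)=0$ exactly when $V(x)=\mu$. For $g=\infty$ all these statements are immediate.

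## Appendix B. Bounds on the trapped thermal state

Let $e(b)$ be the ground-state energy of two bosons in a Neumann interval of length $b$. Scaling and first-order perturbation theory give $e(b)\sim g/b$ as $b\to0$; for $g=\infty$, $e(b)=\pi^2/2b^2$. An interval with $k$ particles contains $\lfloor k/2\rfloor$ disjoint pairs. Neumann bracketing, with all other interactions dropped, proves (11).

Use (11) where $V\le M$ and the trap energy elsewhere. For every $M$, this gives $MN\le H_L+C_ML$.

Comparison with free bosons in a harmonic trap gives $\mathrm{Tr}\,e^{-\beta(H_L+N)}\le e^{C_\beta L}$ for every $\beta>0$. By the Gibbs variational principle, every state satisfies $S\le\beta\langle H_L+N\rangle+C_\beta L$. Combining these bounds, for all states and all $T'\le T_0$,

$$
\langle H_L-(\mu+1)N\rangle-T'S\ge\tfrac12\langle H_L+N\rangle-CL.
$$

The grand potential $\Omega_L(T',\mu)$ is nonpositive, by comparison with the vacuum. This proves the first bound in (9). The second follows from

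$$
\langle e^{N/T'}\rangle=e^{[\Omega_L(T',\mu)-\Omega_L(T',\mu+1)]/T'}\le e^{CL/T'}.
$$

To prove (10), note that $|\partial_{T'}\Omega_L|=S\le CL$. By the continuity established in Appendix A, it suffices to treat a fixed $T>0$.

We use the theorem of Dorlas, Lewis and Pulé, together with Dorlas's completeness theorem [21]. On a ring of length $\ell$ at chemical potential $m$,

$$
\lim_{\ell\to\infty}\frac T\ell\log Z_\ell^{\rm per}(m)=P_T(m):=\int\frac{d\lambda}{2\pi}\,f_T(\epsilon).
$$

For $g=\infty$ this is the free-fermion formula.

We pass to Dirichlet conditions by Robinson's localization argument [22]. Choose $\chi$ supported in $[-w,\ell+w]$, with

$$
\sum_k\chi(x+k\ell)^2=1,\qquad\sum_k\chi'(x+k\ell)^2\le C/w^2.
$$

Multiplication by $\prod_j\chi(x_j)$ maps periodic wave functions isometrically to Dirichlet ones. It adds at most $CN/w^2$ to the kinetic energy and does not increase the interaction energy. By the min–max principle,

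$$
Z^{\rm Dir}_{\ell+2w}(m)\ge Z_\ell^{\rm per}(m-C/w^2).
$$

Finally, divide a bounded part of the rescaled trap into finitely many Dirichlet cells, and replace $V$ by its maximum in each cell. Let $L\to\infty$, then $w\to\infty$, and then refine and enlarge the partition. The result is

$$
\limsup_{L\to\infty}\Omega_L/L\le-\int dx\,P_T(\mu-V(x))=\Omega_*.
$$

## Appendix C. Finite expansion times

We prove Theorem 1(c). For the free fermions, the statement follows from Steps 1–3 of Section 4. Indeed, the sum over $j$ is an integral over $v$ of sums over $u_j\in[0,1]$. Each such sum depends on a bounded window and is bounded by $CN_v$, so (18) applies.

It remains to compare the bosons with the free fermions at the same time $t$. Write $O_P$ for boundedness in probability. By (9), we may restrict to $N\le CL$.

The standard estimate $\frac d{dt}\langle|x|^2\rangle^{1/2}\le(2\langle H\rangle)^{1/2}$ gives $\mathbb E|x|^2\le Ct^2L$. Apply Lemma 1(b) to the state at time $t$, with $s=tL$. Its Husimi sample satisfies

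$$
|y-x-\nabla\Theta(\lambda)|=O_P(L\log t).
$$

Free evolution conserves $y-tp$. Equation (12) and the Husimi variances therefore give $\mathbb E|y-t\lambda|^2\le C(L^3+t^2)$. Since $|\nabla\Theta|\le CN^{3/2}$ and $t\ge L^{3/2}$, we obtain $|\lambda-x/t|=O_P(1)$.

Set $\tilde x=x+\nabla\Theta(x/t)$. The Hessian bound on $\Theta$ gives $|y-\tilde x|=O_P(L\log t)$. The vector $y$ also has the law of the free-fermion positions $y^F$ plus Gaussian noise of norm $O_P(L)$. Joining the two couplings yields

$$
|y^F-\tilde x|=O_P(L\log t).
$$

The explicit form of $\nabla\Theta$ gives

$$
|\tilde x_j-x_j|\le CN,\qquad\tilde x_{j+1}-\tilde x_j=(x_{j+1}-x_j)\big[1+O(N/t)\big]+\varphi\Big(\frac{x_{j+1}-x_j}t\Big).
$$

Since $0\le\varphi\le2/g$, the sequence $\tilde x$ is increasing for large $L$. Replacing $x$ by $\tilde x$ changes the statistic in Theorem 1(c) by $O(1/\tau)$.

Sorting $y^F$ cannot increase its distance from an increasing sequence. Replacing $\tilde x$ by the sorted $y^F$ therefore changes the statistic by at most

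$$
\frac{C\,|y^F-\tilde x|}{\tau\sqrt L}=O_P\Big(\frac{L^{3/2}\log t}t\Big)\to0.
$$

The statistic is bounded by $CN/L$, so its expectations have the same limit. ∎

## References

1. E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).
2. D. Jukić, R. Pezer, T. Gasenzer and H. Buljan, Phys. Rev. A **78**, 053602 (2008).
3. A. S. Campbell, D. M. Gangardt and K. V. Kheruntsyan, Phys. Rev. Lett. **114**, 125302 (2015).
4. J. M. Wilson et al., Science **367**, 1461 (2020).
5. C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).
6. O. A. Castro-Alvaredo, B. Doyon and T. Yoshimura, Phys. Rev. X **6**, 041065 (2016); B. Bertini, M. Collura, J. De Nardis and M. Fagotti, Phys. Rev. Lett. **117**, 207201 (2016).
7. D. S. Dean, P. Le Doussal, S. N. Majumdar and G. Schehr, arXiv:1609.04366 and arXiv:1902.02594.
8. J. M. Luck and P. L. Krapivsky, arXiv:2607.18007; A. Naik, M. Saha, D. A. Huse, M. Kulkarni and A. Dhar, arXiv:2610.30062.
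9. P. Ruggiero, P. Calabrese, B. Doyon and J. Dubail, Phys. Rev. Lett. **124**, 140603 (2020).
10. G. Li, P. Ruggiero and S. Scopa, arXiv:2609.21128.
11. D. De Angelis, J. De Nardis and S. Scopa, *Enhanced correlations due to ballistic transport*, EPL (2024).
12. B. Doyon, H. Spohn and T. Yoshimura, Nucl. Phys. B **926**, 570 (2018).
13. B. Doyon and F. Hübner, arXiv:2307.09307.
14. M. Lewin, P. S. Madsen and A. Triay, J. Math. Phys. **60**, 091901 (2019).
15. H.-T. Yau, Lett. Math. Phys. **22**, 63 (1991).
16. A. Soshnikov, Russian Math. Surveys **55**, 923 (2000).
17. M. Gaudin, J. Math. Phys. **12**, 386 (1971); G. J. Heckman and E. M. Opdam, Ann. Math. **145**, 139 (1997).
18. V. Strassen, Ann. Math. Statist. **36**, 423 (1965).
19. R. Pemantle and Y. Peres, Combin. Probab. Comput. **23**, 140 (2014), arXiv:1108.0687.
20. K. K. Kozlowski, arXiv:1112.6199.
21. T. C. Dorlas, J. T. Lewis and J. V. Pulé, Commun. Math. Phys. **124**, 365 (1989); T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993).
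22. D. W. Robinson, *The Thermodynamic Pressure in Quantum Statistical Mechanics* (Springer, 1971).
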